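# Viscosity spectral functions of the dilute Fermi gas from the full collision operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-frequency singularity of the viscosity spectral function of the dilute Fermi gas from the linearized Boltzmann equation, without truncating the collision operator. The results hold for every fugacity and every non-zero scattering length, including $a\to\infty$. The stress correlation function decays as $A\,(t/\tau_0)^{22/3}\exp[-\frac32(t/\tau_0)^{2/3}]$, where $\tau_0$ is a collision time, and we obtain $A$ explicitly. At small momentum $k$ this tail is multiplied by a universal function of $kt^{4/3}$. The spectral weight at relaxation rates below $\lambda$ is asymptotically proportional to $\lambda^{-21}\exp[-1/(2\lambda^2\tau_0^2)]$, and the coefficient of $(\omega\tau_0)^{2j}$ in $\eta(\omega)$ grows as $2^j(j+11)!$. We prove error bounds for all approximations.

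## I. Introduction

The interaction in a dilute Fermi gas is fixed by one parameter, the $s$-wave scattering length $a$. This makes the gas a natural place to ask how a shear stress relaxes. The answer is contained in the viscosity spectral function $\eta(\omega)$. Braby, Chao and Schäfer [1] calculated this function in kinetic theory, using a quadratic ansatz for the distribution function. At zero momentum they obtained

$$
\eta(\omega)=\frac{\eta}{1+\omega^2\tau_R^2},\qquad \tau_R=\frac{\eta}{P}, \tag{1.1}
$$

where $P$ is the pressure. The retarded correlator then has a single pole, the stress decays exponentially, and the expansion in $\omega$ converges.

None of these properties holds for the Boltzmann equation itself. For any $a\neq0$ the collision rate of a fast atom falls as $1/v$, so arbitrarily small relaxation rates occur. We find the exact laws that take their place. The stress correlation function behaves as

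$$
S(t)\simeq A\left(\frac{t}{\tau_0}\right)^{22/3}\exp\left[-\frac32\left(\frac{t}{\tau_0}\right)^{2/3}\right],\qquad \tau_0=\frac{m^{3/2}T^{1/2}}{8\pi n}, \tag{1.2}
$$

where $n$ is the density, $\hbar=k_B=1$, and $\simeq$ means that the ratio tends to one. The amplitude $A$ and the momentum dependence are given in Sec. IV E. The consequences for $\eta(\omega)$ are derived in Sec. IV F.

Equation (1.2) cannot be obtained from the collision rate alone. A relaxation time approximation with the correct rate reproduces the exponential, but gives the power $t^2$. The remaining factor $t^{16/3}$ comes from atoms that stay fast through repeated collisions, and these collisions have to be summed to all orders.

Earlier kinetic calculations for the Fermi gas use one relaxation time or finitely many polynomials [1–4]. The virial expansion of $\eta(\omega)$ is given in [5], and the Boltzmann equation for the high-temperature transport coefficients is derived from the Kubo formula in [6]. The closest rigorous results are the stretched exponential bounds of Caflisch [7] and of Strain and Guo [8] for classical gases with soft potentials. They contain the exponent $2/3$, but they are upper bounds and fix neither the power nor the amplitude. For relativistic gases, evidence for a cut reaching $\omega=0$ was found in [9], and the absence of a gap was proved in [10]. Tails and divergent gradient expansions have been computed in relaxation time models [10–12]. A recent survey is contained in [13]. We use Grad's splitting of the collision operator [14], Caflisch's idea of trading velocity weights for decay in time [7], and the Mellin transform familiar from the slowing down of neutrons [15].

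## II. Preliminaries

We consider two equally populated spin states with fugacity $z$. The cross section is $d\sigma/d\Omega=a^2/(1+a^2p_r^2)$, where $p_r$ is the relative momentum. Energies are measured in units of $T$, velocities in $v_T=(T/m)^{1/2}$, times in $\tau_0$, and $k\ge0$ in $(v_T\tau_0)^{-1}$. We define

$$
\epsilon=\frac{v^2}{2},\quad f(\epsilon)=\frac{z}{e^\epsilon+z},\quad F(w)=\frac{f(\epsilon_w)}{\int d^3w\,f(\epsilon_w)},\quad B(g)=\frac{g}{g^2+b^2},\quad b^2=\frac{4}{mTa^2}.
$$

For $\delta f=f(1-f)\chi$ the linearized collision operator is

$$
L\chi(\mathbf v)=\int\frac{d^3w\,F(w)B(g)}{1-f(\epsilon)}\;\overline{[1-f(\epsilon')][1-f(E-\epsilon')]\,[\chi(\mathbf v)+\chi(\mathbf w)-\chi(\mathbf v')-\chi(\mathbf w')]}. \tag{2.1}
$$

Here $g=|\mathbf v-\mathbf w|$, $E=\epsilon+\epsilon_w$, and the bar is the average over the scattering direction. The operator $L$ is symmetric and non-negative in the inner product

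$$
\langle\chi_1,\chi_2\rangle=2T(mT)^{3/2}\int\frac{d^3v}{(2\pi)^3}\,f(1-f)\,\chi_1^*\chi_2 .
$$

As in [1], we perturb the metric by $h_{xy}$, with $\mathbf k$ along the $z$ axis. The linearized equation is $(\partial_t+ikv_z+L)\chi=-\phi\,\dot h_{xy}$, with $\phi=v_xv_y$. The retarded correlator is therefore

$$
G_R^{xyxy}(\omega,k)=-i\omega\int_0^\infty dt\,e^{i\omega t}S(t,k),\qquad S(t,k)=\langle\phi,\chi_t\rangle,\qquad \chi_t=e^{-t(L+ikv_z)}\phi , \tag{2.2}
$$

and the spectral function is $\rho^{xyxy}=-2\,{\rm Im}\,G_R^{xyxy}$.

## III. Hydrodynamics

At $k=0$ let $\mu$ be the spectral measure of $L$ in the state $\phi$. Then

$$
S(t)=\int d\mu(\lambda)\,e^{-\lambda t},\qquad \eta(\omega)\equiv\frac{\rho^{xyxy}(\omega,0)}{2\omega}=\int d\mu(\lambda)\,\frac{\lambda}{\lambda^2+\omega^2}. \tag{3.1}
$$

The total weight is $S(0)=P$, which is the kinetic sum rule. The singularities of $G_R$ lie at $\omega=-i\lambda$ with $\lambda$ in the support of $\mu$, and $\mu$ is the discontinuity of $iG_R/\omega$ up to a constant factor.

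Hydrodynamics describes the formal expansion

$$
\eta(\omega)\sim\sum_j(-1)^j\eta_j\,\omega^{2j},\qquad \eta_j=\frac1{(2j)!}\int_0^\infty dt\,t^{2j}S(t). \tag{3.2}
$$

The first term is the Navier–Stokes viscosity. Equation (1.1) places all the weight of $\mu$ at $1/\tau_R$, which gives $\eta_j=\eta\tau_R^{2j}$. The true behavior at large $j$ is governed by $S(t)$ at late times.

## IV. Kinetic theory

We first bound the contribution of slow atoms. We then construct a trial solution for fast atoms and bound its error. Constants $C$ may depend on $a$, $z$ and fixed auxiliary parameters, but not on $t$, $v$ or $k$. We write $\langle v\rangle=(1+v^2)^{1/2}$.

### A. Collision operator

The final velocity $\mathbf v'$ is uniform on the sphere $(\mathbf v'-\mathbf v)\cdot(\mathbf v'-\mathbf w)=0$. Hence $\epsilon'$ is uniform on $[\epsilon_-,\epsilon_+]$, where

$$
\epsilon_\pm=\tfrac12(E\pm D),\qquad D=[E^2-(\mathbf v\cdot\mathbf w)^2]^{1/2}\ge|\epsilon-\epsilon_w| .
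$$

For large $v$ and $w\le v/2$, with components of $\mathbf w$ taken relative to $\mathbf v$,

$$
\frac BD=\frac2{v^3}\Big[1+O\Big(\frac{1+w}{v}\Big)\Big],\qquad \epsilon_-=\frac{w_\parallel^2}2+O\Big(\frac{w^4}{v^2}\Big),\qquad \epsilon_+=\epsilon+\frac{w_\perp^2}{2}+O\Big(\frac{w^4}{v^2}\Big). \tag{4.1}
$$

Write $L=\nu-K$, where $\nu(v)>0$ is the coefficient of $\chi(\mathbf v)$ in (2.1). The angular average of $1/g$ is $1/v$ for $w<v$, and $B=1/g-b^2/g^3+O(g^{-5})$. Each Pauli factor removes a fraction $2\ell(w_\parallel)/v^2$ of the collisions to leading order, where $\ell(\zeta)=\ln(1+ze^{-\zeta^2/2})$. The distribution of $w_\parallel$ is proportional to $\ell$. Thus

$$
\nu=\frac1v-\frac{\nu_1}{v^3}+O(v^{-4}),\qquad \nu_1=b^2+4\,\frac{\int d\zeta\,\ell^2}{\int d\zeta\,\ell}. \tag{4.2}
$$

We need four estimates for $K$.

*Kernel.* Exchanging the integrations over $\mathbf v'$ and $\mathbf w$ gives the gain term a kernel bounded by $C|\mathbf v-\mathbf v'|^{-1}\int d^2w\,F(w)/g^2$. The integral is over the plane through $\mathbf v'$ normal to $\mathbf v-\mathbf v'$. Including the term $\chi(\mathbf w)$,

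$$
|K(\mathbf v,\mathbf v')|\le C\,\frac{\ln(2+|\mathbf v-\mathbf v'|^{-1})}{|\mathbf v-\mathbf v'|},\qquad \int_{v'<R}d^3v'\,|K|^2\le C(1+R). \tag{4.3}
$$

*Majorant.* The absolute value of the kernel is dominated by

$$
K^+W=(1+ze^{-\epsilon})\int d^3w\,\frac{F(w)}{g}\left[2\overline{W(v')}+W(w)\right]. \tag{4.4}
$$

Suppose $W>0$ is radial and $\delta\le d\ln W/d\epsilon\le1-\delta$. Then

$$
\overline{W(v')}\le W(v)\,e^{(1-\delta)\epsilon_w}\min\Big(1,\frac1{\delta D}\Big),\qquad W(w)\le W(v)\,e^{-\delta\epsilon+(1-\delta)\epsilon_w}.
$$

For $w\le v/2$ we have $gD\ge cv^3$ with $c>0$, and the region $w>v/2$ is exponentially small. Therefore $K^+W\le C\langle v\rangle^{-3}W$.

*Weighted bound.* Let $\Psi$ be radial, with $|d\Psi/d\epsilon|\le(1-\delta)/2$. We apply the Cauchy–Schwarz inequality with the factors $e^{\pm(\epsilon-\epsilon')/4}$, and use the previous estimate for $W=e^{\epsilon/2\pm\Psi}$. This gives

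$$
|\langle h_1,e^\Psi Ke^{-\Psi}h_2\rangle|\le C\,\|\langle v\rangle^{-3/2}h_1\|\,\|\langle v\rangle^{-3/2}h_2\|. \tag{4.5}
$$

*Coercivity.* The operator $\nu^{-1/2}K\nu^{-1/2}$ is compact. It is Hilbert–Schmidt on balls by (4.3), and the remainder has small norm by (4.5). The zero modes of $L$ are the collision invariants $1,\mathbf v,v^2$. None of them lies in the sector of functions odd in both $v_x$ and $v_y$, which contains $\chi_t$. In this sector there is therefore a $c_0>0$ with

$$
\langle h,Lh\rangle\ge c_0\|h\|_*^2,\qquad \|h\|_*=\|\langle v\rangle^{-1/2}h\|. \tag{4.6}
$$

### B. Slow atoms

Fix a small $\delta>0$ and define

$$
R=(4t/3)^{1/3},\qquad \bar v=\max(v,R),\qquad \Psi(t,v)=(1-\delta)\Big(\frac t{\bar v}+\frac{\bar v^2}4\Big). \tag{4.7}
$$

This function satisfies the condition for (4.5), and $\partial_t\Psi\le(1-\delta)/\bar v$. For $v\le R$ it equals $(1-\delta)R^2$.

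Let $h=e^\Psi\chi_t$, and split $h=h_<+h_>$ at $v=\sqrt R$. The streaming term does not change the norm, and $\Psi$ is constant on the support of $h_<$. For large $t$, (4.5) gives

$$
\frac12\frac{d}{dt}\|h\|^2=-\langle h_<,Lh_<\rangle+\langle h_<,\partial_t\Psi\,h_<\rangle+\langle h_>,(\partial_t\Psi-\nu)h_>\rangle+O(R^{-1/2})\|h\|_*^2 .
$$

The second term is $O(R^{-1/2})\|h\|_*^2$. By (4.2) and (4.6), the right-hand side is at most $-[\min(c_0,\delta)-CR^{-1/2}]\,\|h\|_*^2$, which is negative for large $t$. On bounded time intervals $\|h\|$ is bounded, because $K$ is bounded in the weighted norm. Hence, for all $t$ and $k$,

$$
\|e^{\Psi}\chi_t\|\le C. \tag{4.8}
$$

### C. Fast atoms

We use the variables $y=t/v$ and $s=t/v^3$. An atom that hits a target at rest leaves with speed $uv$ at the angle $\arccos u$, with probability $2u\,du$. If this were the only process, we would have $\chi_t=\phi X(y)$ at $k=0$, with

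$$
X'(y)+X(y)=4\int_0^1du\,u^3P_2(u)\,X(y/u),\qquad X(0)=1, \tag{4.9}
$$

where $P_2$ is the Legendre polynomial. For the Mellin transform $M(p)$ of $X$, this equation reads

$$
(p-1)M(p-1)=\frac{(p+3)^2+3}{(p+4)(p+6)}\,M(p).
$$

It is solved by

$$
X(y)=c_*\int_{{\rm Re}\,p>0}\frac{dp}{2\pi i}\,\frac{\Gamma(p)\Gamma(p+5)\Gamma(p+7)\,y^{-p}}{\Gamma(p+4+i\sqrt3)\,\Gamma(p+4-i\sqrt3)}, \tag{4.10}
$$

$$
c_*=\frac{|\Gamma(4+i\sqrt3)|^2}{4!\,6!}=\frac{7\pi\sqrt3}{360\sinh(\pi\sqrt3)} .
$$

The poles at $p=0,-1,\dots$ give $X=1-y/2+O(y^2)$. The integral is a Meijer function $G^{3,0}_{2,3}$, with upper parameters $a_i=4\pm i\sqrt3$ and lower parameters $b_i=0,5,7$. For $y\to\infty$ in $|\arg y|\le\pi/2$, such a function equals $e^{-y}y^{\sum b_i-\sum a_i}[1+O(1/y)]$ [16]. Therefore

$$
X(y)=c_*\,y^4e^{-y}\,[1+O(1/y)]. \tag{4.11}
$$

By Cauchy's estimate, $(e^yX)'=O((1+|y|)^3)$ in any smaller sector.

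The thermal motion of the targets matters when $s$ is of order one. It enters through

$$
\kappa(s)=\frac{1}{\int d\zeta\,\ell}\int d\zeta\int_0^\infty d\epsilon_1\,d\epsilon_2\;f\big(\tfrac{\zeta^2}2+\epsilon_1\big)\Big[1-f\big(\tfrac{\zeta^2}2+\epsilon_2\big)\Big]e^{s(\epsilon_1-\epsilon_2)}. \tag{4.12}
$$

The function $\kappa(s)-1/s$ is analytic for $|{\rm Re}\,s|<1$, and $\kappa\to1/[s(1-s)]$ as $z\to0$. We set

$$
G(s)=\exp\int_0^sds'\Big[\nu_1+4\kappa(s')-\frac4{s'}\Big],\qquad N(s)=s^4G(s). \tag{4.13}
$$

Since $f(\epsilon)[1-f(\epsilon')]e^{(\epsilon-\epsilon')/2}$ is symmetric in $\epsilon$ and $\epsilon'$, we have $\kappa(s)=\kappa(1-s)$. Thus $N'/N=\nu_1+4\kappa$ is real on ${\rm Re}\,s=\frac12$, and

$$
|N(\tfrac12+i\xi)|=N(\tfrac12)\qquad\text{for real }\xi. \tag{4.14}
$$

The trial solution is

$$
\psi_t=\phi\,e^{-ikv_zt}\,U(v),\qquad U(v)=X(t/v)\,G(t/\bar v^3). \tag{4.15}
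$$

For $k=0$ we also allow complex $t$ in a fixed closed sector inside ${\rm Re}\,t>0$, with $R$ and $\Psi$ defined by ${\rm Re}\,t$. Let $\Theta=\Theta(y)=(1+|y|)^4e^{-{\rm Re}\,y}$. Then $|U|\le C\Theta$. Since $\Psi\le(1-\delta)({\rm Re}\,y+v^2/4)$, the bound (4.8) also holds for $\psi_t$.

We now show that the residual $r=(\partial_t+ikv_z+L)\psi_t$ obeys

$$
|r|\le C(1+kv^4)\,\frac{\Theta}{1+|y|} \tag{4.16}
$$

for all large $v\ge R$. We call a term negligible if it satisfies this bound. Note that $1+|y|\le Cv^2$ in this region. For $v'=uv<v$ put $q={\rm Re}\,(y/u-y)$. Then

$$
\Theta(y/u)\le Ce^{-q/2}\,\Theta(y),\qquad \int_0^1du\,(1-u)^\gamma e^{-q/2}\le\frac{C}{(1+|y|)^{1+\gamma}}\quad(\gamma\ge0). \tag{4.17}
$$

For $v'>v$, convexity of $1/v$ in $\epsilon$ gives $\Theta(t/v')\le e^{3(\epsilon'-\epsilon)/4}\,\Theta(y)$. Any polynomial in $w$ times $e^{3\epsilon_w/4}$ is integrable against $F$, so we suppress such factors. We evaluate $K\psi_t$ in four steps.

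1. Partners with $w>v/2$, and the factor $1/(1-f(\epsilon))$, give exponentially small corrections. For $w\le v/2$, (4.17) gives $|\psi_t(\mathbf w)|\le Cw^2\Theta/(1+|y|)$, so the term $\chi(\mathbf w)$ is negligible. The gain term, with its integrand replaced by the absolute value, is $O(v\Theta/(1+|y|))$. Relative errors $O((1+w)/v)$ in the integrand are therefore negligible.

2. We replace the phase $e^{-ikv_z't}$ by $e^{-ikv_zt}$. Momentum and energy conservation give $|\mathbf v-\mathbf v'|\le2w+v(1-u^2)_+^{1/2}$. By (4.17) the error is $O(ktv^2\Theta/(1+y)^{3/2})$, which is negligible. We omit the common phase from now on.

3. At fixed $\epsilon'$, the velocity $\mathbf v'$ lies on a circle about $\mathbf n=(\mathbf v+\mathbf w)/|\mathbf v+\mathbf w|$, with $\mathbf v'\cdot(\mathbf v+\mathbf w)=v'^2+\mathbf v\cdot\mathbf w$. The average of $\phi$ over this circle is
$$
v'^2P_2(\hat{\mathbf v}'\cdot\mathbf n)\,\phi(\mathbf n)=v'^2P_2(v'/v)\,\phi(\hat{\mathbf v})+O(vw).
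$$
We may also set $\epsilon_-=0$ and $f(\epsilon')=0$. Up to exponentially small terms, this affects a range of $\epsilon'$ of size $O(1+\epsilon_w)$ in which $v'\le v/2$, and the change is negligible by (4.17). Using (4.1), we are left with
$$
\frac{4\phi(\hat{\mathbf v})}{v^3}\int d^3w\,F\int_0^{\epsilon_+}d\epsilon'\,[1-f(E-\epsilon')]\,v'^2P_2(v'/v)\,U(v').
$$

4. Put $\Delta=\epsilon-\epsilon'$, and write the weight $[1-f(E-\epsilon')]\,1_{\epsilon'<\epsilon_+}$ as $1_{\Delta>0}+J(\Delta)$. In the first part we replace $G(t/\bar v'^3)$ by $G(s)$. The difference is at most $C|s|(u^{-3}-1)$, so the error is $O(v|s|\Theta/(1+|y|)^2)$ and is negligible. By (4.9) this part equals $\phi\,(X'+X)G/v$.

   The function $J$ vanishes for $\Delta<-\epsilon_w$ and is $O(e^{-\Delta})$ for $\Delta>0$. Values $\Delta>\epsilon/2$ are exponentially suppressed. For the others,
$$
v'^2P_2(v'/v)\,U(v')=v^2U(v)\,e^{-s\Delta}+O\big((1+\Delta^2)\Theta\big).
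$$
The error term is negligible, and so is replacing $\epsilon_+-\epsilon$ by $w_\perp^2/2$. By (4.12), the remaining integral $\int d^3w\,F\int d\Delta\,Je^{-s\Delta}$ equals $\kappa(s)-1/s$.

Up to negligible terms we have found

$$
K\psi_t=\phi\,e^{-ikv_zt}\left[\frac{(X'+X)G}{v}+\frac4{v^3}\Big(\kappa-\frac1s\Big)XG\right].
$$

By (4.2) and (4.13) this equals $(\partial_t+ikv_z+\nu)\psi_t$, again up to negligible terms. This proves (4.16).

### D. Error estimate

We now take $t$ real and bound $\delta\chi=\chi_t-\psi_t$ by a positive comparison function. Fix $0<\theta<1/8$. With $(x)_j$ the rising factorial, define

$$
\Omega(y)=\sum_{j=0}^4\binom4j\frac{(\theta)_{4-j}}{(\theta)_4}\,y^j .
$$

The Mellin transform of $e^{-y}\Omega$ is $\Gamma(p)(p+\theta)_4/(\theta)_4$. As in (4.9), it follows that

$$
\Omega'(y)=4\int_0^1du\,u^{2+\theta}\,\Omega(y/u)\,e^{-q}. \tag{4.18}
$$

On the region $\mathcal D=\{v\ge\max(v_0,R(t))\}$ let

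$$
W=(1+kv^4)\,v^{1+\theta}(v+t)^\theta\,\Omega(y)\,e^{-y}Z,\qquad \ln Z=\Lambda s+\beta\big(y-\tfrac23v^2\big)_+ . \tag{4.19}
$$

The positive constants $\Lambda,\beta,v_0$ are chosen below. At fixed $t$, $\ln Z$ is an increasing function of $y$ with slope at most $\beta'=3\beta+3\Lambda/v_0^2$. We require $\beta'\le1/4$. Within $\mathcal D$ we then have

$$
\frac{W(v')}{W(v)}\le u^{1+\theta}\,\frac{\Omega(y/u)}{\Omega(y)}\,e^{-(1-\beta')q}\quad(v'<v),\qquad \frac{W(v')}{W(v)}\le Ce^{7(\epsilon'-\epsilon)/8}\quad(v'>v).
$$

We insert these bounds in (4.4). Final energies $\epsilon'>\epsilon$ and partners with $w>v/2$ contribute at most $CW/v^3$. The remaining part of the term $W(w)$ contributes at most $Cv^{-1-\theta}W/(v+t)$. For $\epsilon'<\epsilon$ we use $D\ge\epsilon-\epsilon_w$, the angular average of $1/g$, and (4.18). This part is at most

$$
\frac{2}{v\epsilon}\Big(1+\frac C{v^2}\Big)\int_0^\epsilon d\epsilon'\,1_{\mathcal D}W\le W\left[\frac{\Omega'}{v\Omega}+\frac{C\beta'}{v+t}+\frac C{v^3}\right].
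$$

The term $\Omega'/(v\Omega)$ cancels against the same term in $\partial_t\ln W$. With (4.2) we obtain

$$
(\partial_t+\nu)W-K^+(1_{\mathcal D}W)\ge W\left[\frac{\theta-C\beta'-Cv^{-1-\theta}}{v+t}+\frac{\Lambda-C}{v^3}\right],
$$

where $C$ is independent of $\Lambda,\beta,v_0$. We choose $\Lambda=C$, then $\beta$ small and $v_0$ large. The result is

$$
(\partial_t+\nu)W-K^+(1_{\mathcal D}W)\ge\frac{\theta}{2}\,\frac{W}{v+t}. \tag{4.20}
$$

In $\mathcal D$ the error vanishes at $t=0$ and satisfies

$$
(\partial_t+ikv_z+\nu)\,\delta\chi-K(1_{\mathcal D}\delta\chi)=K(1_{\mathcal D^c}\delta\chi)-r. \tag{4.21}
$$

Both sources are $O(W/(v+t))$. For $r$ this follows from (4.16). For the other source, when $R\ge v_0$, (4.3) and (4.8) give

$$
|K(1_{\mathcal D^c}\delta\chi)|\le CR^{1/2}e^{-(3/4-\delta)R^2}.
$$

Since $e^{-y}Z$ increases with $v$, we also have

$$
\frac W{v+t}\ge\frac{e^{-(3/4-\beta/12)R^2}}{1+t}.
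$$

It therefore suffices to take $\delta<\min(\beta/12,1/200)$. When $R<v_0$ the time is bounded, the source is $O(1)$, and $W/(v+t)$ is bounded below.

For each $v\ge v_0$, the times in $\mathcal D$ form an interval starting at zero. We solve (4.21) by iterating the time integral, starting from zero. The iteration converges in norm because $K$ is bounded. By (4.20) and induction, every iterate is bounded by $CW$ with the same $C$. Hence $|\delta\chi|\le CW$ in $\mathcal D$.

Now set $t=V^3/2$ and $\mathcal N=V^{11}e^{-3V^2/4}$. In the region $s>2/3$ we have

$$
\Psi\ge(1-\delta)\,\tfrac{11}{12}\big(\tfrac34\big)^{2/3}V^2>0.752\,V^2 .
$$

By (4.8), this region contributes an exponentially small fraction of $\mathcal N$ to the norms of both $\chi_t$ and $\psi_t$. In the region $s\le2/3$ we have $W\le C(1+kv^4)v^{1+4\theta}\Theta$. The norm integrals there contain $\exp(-V^3/v-v^2/2)$, which has a maximum of unit width at $v=V$. Thus $\|\psi_t\|\le C\mathcal N$ and

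$$
\|\chi_t-\psi_t\|\le C(1+kV^4)\,V^{-\alpha}\mathcal N,\qquad \alpha=1-4\theta. \tag{4.22}
$$

Any $\alpha$ between $1/2$ and $1$ can be obtained in this way.

### E. Transverse channel

The operator $L+ikv_z$ is symmetric with respect to the bilinear form $\langle\chi_1^*,\chi_2\rangle$. Therefore $S(V^3,k)=\langle\chi_t^*,\chi_t\rangle$ with $t=V^3/2$. By (4.22) we may replace $\chi_t$ by $\psi_t$. The angular integral then gives

$$
\langle\psi_t^*,\psi_t\rangle=\int dv\,I(v)\,\Phi(kvV^3),\qquad \Phi(x)=\frac{15}{16}\int_{-1}^1du\,(1-u^2)^2e^{-ixu}=\frac{15j_2(x)}{x^2}.
$$

Here $j_2$ is a spherical Bessel function, and $I(v)$ is the radial density of $\|\psi_t\|^2$. Near its maximum, (4.11) gives $I(v)\simeq I_0\,e^{-3(v-V)^2/2}$, with

$$
I_0=\sqrt{\frac2\pi}\;\frac{n_0T\,c_*^2N(\frac12)^2}{15}\,V^{22}e^{-3V^2/2},\qquad n_0=2z\Big(\frac{mT}{2\pi}\Big)^{3/2}. \tag{4.23}
$$

The corrections to the Gaussian integral are of relative order $1/V$, and replacing $\Phi(kvV^3)$ by $\Phi(kV^4)$ costs $O(kV^3)$. We arrive at the main result. **For every $a\ne0$, $z>0$ and $\alpha<1$, as $t\to\infty$,**

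$$
\boxed{\;S(t,k)=A\,t^{22/3}e^{-\frac32t^{2/3}}\left[\frac{15j_2(x)}{x^2}+O\big((1+x)\,t^{-\alpha/3}\big)\right],\qquad x=kt^{4/3},\;} \tag{4.24}
$$

**uniformly for $x\le t^{\alpha/3}$.** The amplitude is $A=2n_0Tc_*^2N(\frac12)^2/(15\sqrt3)$, or

$$
A=\frac{49\pi^2\,n_0T}{324000\sqrt3\,\sinh^2(\pi\sqrt3)}\;\exp\Big(\frac4{mTa^2}\Big)\,Q(z), \tag{4.25}
$$

$$
\ln Q(z)=4\,\frac{\int d\zeta\,\ell^2}{\int d\zeta\,\ell}+8\int_0^{1/2}ds\left[\kappa(s)-\frac1{s(1-s)}\right].
$$

The dependence on the scattering length and on quantum statistics factorizes. At high temperature $Q\to1$ and $n_0\to n$, so the unitary gas has $A\approx6.5\times10^{-8}\,nT$. The function $\Phi$ shows that the stress at time $t$ is carried by atoms with speed $t^{1/3}$, which have traveled a distance $t^{4/3}$.

The semigroup property provides a check. Dividing the total time into unequal parts replaces $N(\frac12)^2$ by $N(s)N(1-s)$. This product is independent of $s$ because $\kappa(s)=\kappa(1-s)$.

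### F. Zero momentum

At $k=0$, rotational invariance gives $\rho^{xzxz}=\rho^{xyxy}$. In the longitudinal channel the trace of the stress tensor is a collision invariant, so $\rho^{zzzz}=\frac43\rho^{xyxy}$. The results below therefore apply to all three channels studied in [1].

We insert (4.24) in (3.2) and use Stirling's formula. This gives

$$
\boxed{\;\eta_j\simeq\sqrt{\frac3{2\pi}}\,A\;2^{\,j+11}\,(j+11)!\qquad(j\to\infty).\;} \tag{4.26}
$$

All $\eta_j$ are finite, so $\eta(\omega)$ is infinitely differentiable on the real axis. Its Taylor series at the origin has zero radius of convergence.

Finding the weight of $\mu$ near the origin requires finer resolution in $\lambda$ than (4.24) provides. We obtain it from complex times $t=V^3(\frac12+i\xi)$, with $\xi$ in a bounded interval, and we write $t_0=V^3/2$. The residual has norm $O(V^{-4}\mathcal N)$. For $v\ge R$ this follows from (4.16). For $v<R$ it follows from $\|e^\Psi r\|\le C$, which is a consequence of (4.5) and (4.15). Evolution in $\xi$ is unitary, so (4.22) continues to hold at these times. Expanding (4.15) about $v=V$, we find, in norm,

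$$
\chi_t=\psi_{t_0}\,\frac{N(\frac12+i\xi)}{N(\frac12)}\,e^{-i\xi V^3/v}+O(V^{-\alpha}\mathcal N). \tag{4.27}
$$

Let $H(\sigma)=\int d\xi\,\hat H(\xi)e^{i\xi\sigma}$, where $\hat H$ is smooth and has compact support. Multiplying (4.27) by $\hat H(\xi)e^{i\xi V^2}$ and integrating gives

$$
H(V^2-V^3L)\,\chi_{t_0}=\psi_{t_0}\,\tilde H(V^2-V^3/v)+O(V^{-\alpha}\mathcal N).
$$

Here $\tilde H$ is obtained by multiplying $\hat H$ by the phase $N(\frac12+i\xi)/N(\frac12)$. By (4.14), $\tilde H$ and $H$ have the same $L^2$ norm. The squared norm of the first term on the right is thus $(I_0/V)[\int|H|^2d\sigma+o(1)]$. Since $I_0$ is of order $\mathcal N^2$ and $\alpha>1/2$, the error term is smaller.

Define the measure $d\mu_V=(V/I_0)\,e^{-V^3\lambda}d\mu$ in the variable $\sigma=V^2-V^3\lambda$. We have shown that

$$
\int|H|^2\,d\mu_V\to\int|H|^2\,d\sigma\qquad(V\to\infty).
$$

Translating $H$ leaves $|\hat H|$ unchanged, and $I(v)\,v^2/V^3\le CI_0/V$ for all $v$. The same calculation therefore bounds the $\mu_V$-weight of all unit intervals by a common constant. The functions $H$ are dense in Schwartz space, so $\mu_V$ converges to Lebesgue measure. It follows that

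$$
\mu([0,1/V])=\frac{I_0}{V}\,e^{V^2}\int_{\sigma\ge0}e^{-\sigma}d\mu_V\simeq\frac{I_0}{V}\,e^{V^2}.
$$

In terms of $\lambda=1/V$,

$$
\boxed{\;\mu([0,\lambda])\simeq\sqrt{\frac3{2\pi}}\,A\;\lambda^{-21}\exp\Big(-\frac1{2\lambda^2}\Big)\qquad(\lambda\to0).\;} \tag{4.28}
$$

The singularities of $G_R$ on the negative imaginary axis thus accumulate at $\omega=0$, and (4.28) gives their integrated weight.

## V. Summary and discussion

We have determined the low-frequency structure of the viscosity spectral function from the full linearized collision operator. The exponential decay implied by (1.1) is replaced by (4.24), the geometric Taylor coefficients by (4.26), and the gap below the pole by (4.28). The powers in these formulas are the same for all scattering lengths and fugacities. Both parameters enter only through the amplitude (4.25), once time is measured in units of $\tau_0$.

These are asymptotic statements at fixed $a$ and $z$, and they are not uniform as $a\to0$. They do not describe the bulk of the transport peak, for which (1.1) remains a useful approximation. They are also statements about the Boltzmann equation with vacuum cross sections, which near unitarity is controlled only at small fugacity. Hydrodynamic fluctuations lie outside this equation and add a power-law tail that dominates at the latest times [17].

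Two questions remain open here. We have found the integrated weight near $\omega=0$, but we have not shown that $\mu$ has a density. We have also treated non-zero momentum only in the $xy$ channel, and only in the scaling regime of (4.24). At fixed $k$ the streaming phase competes with the collision rate, and in the $xz$ and $zz$ channels the fast atoms couple to the shear and sound modes.
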